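\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fB}{\mathfrak B}
\newcommand{\gr}{\mathfrak g}
\newcommand{\kk}{\mathsf k}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Determining Modes versus State Reconstruction]{Determining Modes versus State Reconstruction: A Maximal Gap for the 2D Navier--Stokes Equations}
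\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the 2D periodic Navier--Stokes equations with Grashof number $G$, on the order of $G$ Fourier modes are determining. Up to a logarithm, the same number suffices for the nudging and direct-replacement algorithms to reconstruct the state. It has been asked whether, for a given force, these two thresholds coincide. We prove that they do not, and that the gap can be as large as the known upper bounds allow. First, we construct smooth time-periodic forces for which the four lowest modes are determining, although both algorithms fail, at every gain and for generic initial data, whenever fewer than $cG$ modes are observed. Second, we show that assimilating data can itself destroy synchronization. There are smooth forces for which all solutions converge to one another with no data at all, while direct replacement and nudging with gain $\mu\gtrsim\nu K^2$ fail at every cutoff $K$ between a fixed constant and $c\sqrt G$. The mechanism is the Gibbs tail of the spectral cutoff, which carries errors farther than the pressure does.
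\end{abstract}

\maketitle

{\noindent\small\textbf{Keywords:} determining modes, continuous data assimilation, nudging, direct replacement, synchronization, intertwinement, Navier--Stokes equations}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Foias and Prodi \cite{FP} discovered that finitely many Fourier modes govern the long-time behavior of the two-dimensional Navier--Stokes equations (NSE),
\begin{equation}\label{nse}
\frac{du}{dt}+\nu Au+B(u,u)=f.
\end{equation}
We work on $\Omega=[0,2\pi]^2$ with periodic boundary conditions. The spaces $H$ and $V$ consist of the mean-free, divergence-free fields in $L^2$ and $H^1$, with norms $|\cdot|$ and $\|\cdot\|$. We write $\PP$ for the Leray projection, $A=-\PP\Delta$, and $B(u,v)=\PP(u\cdot\nabla v)$. The projection onto wavenumbers $|k|\le N$ is $P_N$, and $Q_N=I-P_N$. The Grashof number is $\gr(f)=\nu^{-2}\sup_{t\geq0}|f(t)|$. Solutions are always strong solutions with data in $V$.

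\begin{Def}\label{def:dm}
A cutoff $N\ge0$ is \textbf{determining} for $f\in L^\infty(0,\infty;H)$ if the following holds. Whenever $u_1,u_2$ solve \eqref{nse} with forces $g_1,g_2\in L^\infty(0,\infty;H)$ such that $|g_j-f|\to0$ and $|P_N(u_1-u_2)|\to0$ as $t\to\infty$, one has $|u_1-u_2|\to0$.
\end{Def}

Continuous data assimilation seeks to turn this uniqueness property into a method for recovering $u$ from $P_Ku$. The \emph{nudging algorithm} of Azouani, Olson, and Titi \cite{AOT} solves
\begin{equation}\label{nudge}
\frac{dv}{dt}+\nu Av+B(v,v)=f-\mu P_K(v-u),
\end{equation}
and the \emph{direct-replacement algorithm} of Olson and Titi \cite{OT03} solves
\begin{equation}\label{dr}
v=P_Ku+q,\qquad \frac{dq}{dt}+\nu Aq+Q_KB(v,v)=Q_Kf,\qquad q=Q_Kq.
\end{equation}
We regard \eqref{dr} as the case $\mu=\infty$ and speak of the \emph{$(K,\mu)$-filter}, $\mu\in[0,\infty]$.

The known sufficient conditions for these properties are nearly identical. A cutoff is determining if $N^2\ge C\gr$ \cite{JT}. Direct replacement converges if $K^2\ge C\gr$ \cite{OT03}. Nudging converges, for a suitable gain, if $K^2\ge C\gr(1+\log(1+\gr))$ \cite{AOT}. Accordingly, the convergence of a filter has been used both to prove the determining property \cite{BHLP} and to measure the number of determining modes numerically \cite{OT03,OT08}.

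Carlson, Farhat, Martinez, and Victor \cite{CFMV1,CFMV2} placed both properties in a single framework. In it, \eqref{nudge} and \eqref{dr} are examples of \emph{intertwinements}, that is, couplings of two copies of \eqref{nse}. Their equivalence is qualitative, since the cutoff is required to be large enough. It is asked in \cite[Section 1]{CFMV1} whether the resulting upper bound on the number of determining modes is sharp. Carlson \cite[Section 1]{Ca} records the exact equivalence, with the same number of modes, as unproven. This paper answers the question in the negative.

Two earlier results point in a related direction. Titi and Victor \cite{TV} showed that nudging can fail for non-dissipative equations, where the observations themselves do not determine the solution. Kalantarov, Kostianko, and Zelik \cite{KKZ} showed that very few suitably chosen functionals can be determining for a dissipative equation. In the present work the equation is \eqref{nse}, the observations are the lowest Fourier modes, and they do determine the solution.

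\subsection{Main Goals and Results}

The initial error $v(0)-u(0)$ of the filter ranges over $V_{K,\mu}:=V$ if $\mu<\infty$, and over $V_{K,\infty}:=Q_KV$ otherwise.

\begin{Def}
The $(K,\mu)$-filter \textbf{fails along} a solution $u$ if the initial errors for which $|v(t)-u(t)|\to0$ form a meagre subset of $V_{K,\mu}$.
\end{Def}

Failure therefore occurs with an exact model, with exact observations, and for initial guesses arbitrarily close to the truth.

\subsubsection{Separation of the Thresholds}

\begin{Thm}\label{thm:A}
There are absolute constants $c,G_0>0$ such that for every $G\ge G_0$ there exist a smooth time-periodic force $f$ with $\gr(f)\le G$ and a time-periodic solution $u$ with the following properties.
\begin{enumerate}
\item[(i)] The cutoff $N=1$ is determining for $f$.
\item[(ii)] The $(K,\mu)$-filter fails along $u$ for all $0\le K\le c\sqrt G$ and all $0\le\mu\le\infty$.
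\end{enumerate}
\end{Thm}

Thus four modes determine the flow, while the filters need a number of modes proportional to $G$. In this example the filters fail to remove an instability that is already present. The second theorem shows that they can also create one.

\begin{Thm}\label{thm:B}
There is an absolute constant $c>0$, and for each $\varepsilon>0$ a number $K_0$, such that for every $G>0$ there exist a smooth force $f$ with $\gr(f)\le G$ and a solution $u$ with the following properties.
\begin{enumerate}
\item[(i)] Every solution of \eqref{nse} with a bounded force $g$ satisfying $|g-f|\to0$ converges to $u$ in $H$. In particular, $N=0$ is determining for $f$.
\item[(ii)] The $(K,\mu)$-filter fails along $u$ for all $K_0\le K\le c\sqrt G$ and all $\varepsilon\nu K^2\le\mu\le\infty$.
\end{enumerate}
\end{Thm}

\begin{Rmk}
By \cite{OT03}, the range $K\le c\sqrt G$ is optimal in both theorems up to the value of $c$. For the force of Theorem \ref{thm:B}, direct replacement converges for $K=0$, fails for $K_0\le K\le c\sqrt G$, and converges again for $K\ge C\sqrt G$. The determining property is monotone in the cutoff, but the reconstruction property is not.
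\end{Rmk}

\begin{Rmk}
Our forces depend on time, as is allowed in \cite{OT03,AOT,CFMV1,CFMV2}. We do not treat time-independent forces. The proof of Theorem \ref{thm:B} uses that $P_K$ is a sharp cutoff.
\end{Rmk}

\subsubsection{Linear Stability and Instability}

From now on $\nu=1$, which is achieved by rescaling time and velocity. Let $\TT_L=\RR^2/(2\pi L\ZZ)^2$ for $1\le L<\infty$, and let $\TT_\infty=\RR^2$. Let $H_L$ denote the divergence-free fields in $L^2(\TT_L)$, taken mean-free if $L<\infty$. For $\kappa\ge0$ and $\mu\in[0,\infty]$, let $\Lambda$ be the Fourier multiplier with symbol
\[
\Lambda(\xi)=|\xi|^2+\mu\mathbf 1_{\{|\xi|\le\kappa\}}.
\]
With $DB(z)w=B(z,w)+B(w,z)$, the linearization of the $(\kappa,\mu)$-filter about a field $z$ is
\begin{equation}\label{lin}
\frac{dw}{dt}+\Lambda w+DB(z)w=0.
\end{equation}
Its phase space is $X=H_L$ if $\mu<\infty$. If $\mu=\infty$, then $X=Q_\kappa H_L$ and the equation is projected onto $X$. We denote the propagator by $U(t,s)$, and we call the case $\mu=0$ \emph{free}. Finally, $\tau_aw(x)=w(x-a)$, and $\spr$ denotes the spectral radius.

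\begin{Def}
A \textbf{protocol} $(Y,T,a)$ consists of a period $T>0$, a shift $a\in\RR^2$, and a smooth, real, compactly supported, divergence-free field $Y$ on $[0,T]\times\RR^2$. On $\RR^2$, and on every sufficiently large $\TT_L$, it generates the flow $z(t+jT)=\tau_{ja}Y(t)$, $j\ge0$. Its \textbf{monodromy} and \textbf{cost} are
\[
\cM(L,\kappa,\mu)=\tau_{-a}U(T,0),\qquad \cost(Y)=\sup_t\|\partial_tY-\Delta Y+Y\cdot\nabla Y\|_{L^2}.
\]
\end{Def}

Both theorems will be deduced from the next two statements.

\begin{Prop}\label{prop:steady}
There exist a divergence-free $Z\in C_c^\infty(\RR^2)$ and constants $\sigma,\kappa_0>0$, $L_0<\infty$ such that the following hold for $z=Z$.
\begin{enumerate}
\item[(a)] The free propagator on $\RR^2$ satisfies $\|U(t,0)\|\le Ce^{21\sigma t/20}$.
\item[(b)] For all $L_0\le L\le\infty$, $0\le\kappa\le\kappa_0$, and $0\le\mu\le\infty$, the operator $U(1,0)$ has an eigenvalue of modulus greater than $e^{9\sigma/10}$.
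\end{enumerate}
\end{Prop}

\begin{Prop}\label{prop:travel}
There is a constant $C_*$ with the following property. For each $\mu_0\in(0,\infty]$ there exist a protocol with $\cost(Y)\le C_*$ and $Y=0$ near $t=0$ and $t=T$, a neighborhood $J$ of $\mu_0$ in $(0,\infty]$, and $L_1<\infty$, such that
\[
\spr\cM(L,\kappa_0,0)<1<\spr\cM(L,\kappa_0,\mu)\qquad\text{for all }L_1\le L<\infty,\ \mu\in J.
\]
\end{Prop}

Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:sync}, assuming these propositions. The propositions are proved in Section \ref{sec:lin}.

\subsection{Analytical Challenges}

A single vortex of diameter $1/K$ and fixed Reynolds number can be maintained by a force of size $K^2$. This is the source of the exponent in both theorems. We use Vishik's unstable vortex \cite{Vi}, in the compactly supported form of Albritton, Bru\'e, and Colombo \cite{ABC}.

For Theorem \ref{thm:A}, we add a weak stirring that makes every Fourier coefficient of a difference of solutions visible in the lowest modes. This is a deterministic counterpart of the bracket computations used for degenerate noise in \cite{HM,MP}. The stirring can be taken too weak to affect the instability of the filters.

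The main difficulty lies in Proposition \ref{prop:travel}. The nudging term is dissipative in every Sobolev norm, so no energy estimate can detect that it destabilizes a flow. We use its lack of locality instead. Switch the vortex on long enough to amplify disturbances by a large factor, switch it off, and repeat at a distance $d$. In the free equation, one episode communicates with the next through a kernel of size $d^{-3}$. In the filter, the symbol $\Lambda$ jumps across $|\xi|=\kappa$, and the corresponding kernel is not even integrable. An amplification factor slightly below $d^3$ therefore leaves the free equation stable and makes the filter unstable. Loosely similar instabilities, caused by artificial feedback from boundaries, are familiar in computations of open flows \cite{Le}.

Two further obstacles remain. We know neither the multiplicity nor the shape of the unstable eigenfunctions, and they might radiate nothing at frequency $\kappa$. We deal with the first by a determinant argument that needs only a trace. We deal with the second by inserting two weak scatterers into each episode.

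\section{Mathematical Preliminaries}

Function spaces are complexified in spectral arguments, and $(\cdot,\cdot)$ denotes the $L^2$ pairing. For $\xi\ne0$, let $\phi_\xi(x)=|\xi|^{-1}\xi^\perp e^{i\xi\cdot x}$. The scalar coefficient of a divergence-free field $w$ along $\phi_\xi$ is denoted by $\hat w(\xi)$. Taking the curl shows that
\begin{equation}\label{triad}
DB(\phi_\eta)\phi_\xi=i\,\frac{(\eta^\perp\cdot\xi)(|\xi|^2-|\eta|^2)}{|\eta||\xi||\eta+\xi|}\,\phi_{\eta+\xi},\qquad \eta+\xi\neq0.
\end{equation}

We will use the scaling of the NSE. If $z$ solves \eqref{nse} on $\TT_L$ with force $f_z$, then $Lz(L^2t,Lx)$ solves \eqref{nse} on $\Omega$ with a force of norm $L^2|f_z|$. The filter parameters transform by
\begin{equation}\label{scale}
(\kappa,\mu)\longmapsto(L\kappa,L^2\mu).
\end{equation}

Let $S(t)=e^{-t\Lambda}$, with the convention $e^{-\infty}=0$, and let $\cN\Sigma=-\PP\operatorname{div}\Sigma$. For every $\mu\in[0,\infty]$, equation \eqref{lin} is equivalent to
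\begin{equation}\label{duh}
w(t)=S(t-s)w(s)+\int_s^tS(t-s')\,\cN(z\otimes w+w\otimes z)(s')\,ds',
\end{equation}
and $\|S(t)\cN\|_{L^2\to L^2}\le t^{-1/2}$. We extend $U(t,s)$ by zero on $X^\perp$. The following facts are standard.

\begin{enumerate}
\item[(F1)] If $z\in L^4_tL^4_x$, then \eqref{lin}, possibly with a source $\cN\Sigma$, $\Sigma\in L^2_tL^2_x$, has a unique solution in $C_tX\cap L^2_tH^1$. On bounded time intervals, $U(t,s)$ is a locally Lipschitz function of $z\in L^4_tL^4_x$. The constants do not depend on $\mu$. This follows from the energy and Ladyzhenskaya inequalities.
\item[(F2)] If $L<\infty$, $z$ is bounded, and $t>s$, then $U(t,s)$ is compact and is norm-continuous in $\mu\in[0,\infty]$. This follows from \eqref{duh} and the singular Gr\"onwall inequality.
\item[(F3)] If $z\in L^2_tL^\infty_x$, then $U(t,s)$ has dense range in $X$. If $z\in L^\infty_tW^{1,\infty}_x$, it is also injective on $X$. Indeed, in the adjoint equation and in \eqref{lin} respectively, the lower-order term is bounded in $L^2$ by $m(t)\|w\|_{H^1}$ with $m\in L^2_t$. Backward uniqueness then holds by \cite{BT}; see also \cite[Chapter III, Section 6]{Te}.
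\end{enumerate}

We close this section with two lemmas from complex analysis.

\begin{Lem}\label{lem:persist}
Let $F_n,F$ be holomorphic families of compact operators on a connected open set, with $F_n\to F$ locally uniformly in norm. Suppose that $I-F$ is invertible somewhere and singular at $\zeta_0$. Then, for large $n$, $I-F_n$ is singular at points $\zeta_n\to\zeta_0$.
\end{Lem}

\begin{proof}
By the analytic Fredholm theorem, $I-F$ is invertible on every sufficiently small circle about $\zeta_0$. Hence $(I-F_n)^{-1}$ is uniformly bounded on that circle for large $n$. If $I-F_n$ were invertible on the whole disk along a subsequence, the maximum principle would bound $(I-F_n(\zeta_0))^{-1}$ uniformly. Then $I-F(\zeta_0)$ would be invertible.
\end{proof}

\begin{Lem}\label{lem:trace}
Let $\cM=F+\cR$ on a Hilbert space, where $F$ has rank at most $n$, and $\|\cR\|\le\rho$ with $\rho\ge1$. If $\cM$ has no eigenvalue of modulus greater than $2\rho$, then
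\[
|\tr F|\le4n\rho\log(1+\|F\|).
\]
\end{Lem}

\begin{proof}
On the disk $|\zeta|<1/(2\rho)$, the function $\det(I-\zeta(I-\zeta\cR)^{-1}F)$ is holomorphic and bounded by $(1+\|F\|)^n$. It has no zeros, since a zero $\zeta$ would make $1/\zeta$ an eigenvalue of $\cM$. Its logarithm $h$ satisfies $h(0)=0$, $h'(0)=-\tr F$, and $\re h\le n\log(1+\|F\|)$. Carath\'eodory's inequality gives $|h'(0)|\le4\rho\sup\re h$.
\end{proof}

\section{Synchronization}\label{sec:sync}

Throughout this section we work on $\Omega$.

\subsection{Failure of the Filters}

The error $e=v-u$ of the $(K,\mu)$-filter satisfies
\begin{equation}\label{err}
\frac{de}{dt}+\Lambda e+DB(u)e+B(e,e)=0,
\end{equation}
where $\kappa=K$ and the equation is projected onto $X$ if $\mu=\infty$. We call $J\subset[0,\infty]$ \emph{admissible} if it is a compact subset of $[0,\infty)$ or equals $\{\infty\}$. The space $V_{K,\mu}$ is the same for all $\mu$ in an admissible set. The next lemma is a variant of the usual invariant-cone proof of nonlinear instability; compare \cite[Section 5.1]{He}.

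\begin{Lem}\label{lem:escape}
Let $u$ be a smooth solution with $u(t+T)=\tau_au(t)$ for $t\ge t_0$. Let $J$ be admissible, and suppose that $\cM_\mu=\tau_{-a}U(t_0+T,t_0)$ has spectral radius greater than $1$ for each $\mu\in J$. Then there is $\delta>0$, depending only on $K,J,T,a$, and $u(t_0+\cdot)$, with the following property. For each nonempty open set $\cO\subset V_{K,\mu}$ there is $t_1<\infty$ such that, for every $\mu\in J$, some solution of \eqref{err} with $e(0)\in\cO$ satisfies $|e(t)|>\delta$ at some $t\in[t_0,t_1]$.
\end{Lem}

\begin{proof}
Fix $\mu_0\in J$. Since $\cM_{\mu_0}$ is compact, there are an invariant splitting $X=X_+\oplus X_-$ with $X_+\ne\{0\}$, an equivalent norm $|\cdot|_*$, and numbers $\rho_+>\max\{1,\rho_-\}$ such that
\[
|\cM_{\mu_0}w|_*\ge\rho_+|w|_*\ \text{ on }X_+,\qquad |\cM_{\mu_0}w|_*\le\rho_-|w|_*\ \text{ on }X_-.
\]
Every operator sufficiently close to $\cM_{\mu_0}$ maps the open cone $\Gamma=\{w:|w_-|_*<|w_+|_*\}$ into itself, and on $\Gamma$ it multiplies $|w_+|_*$ by at least a fixed factor greater than $1$.

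The difference of two solutions $e^1,e^2$ of \eqref{err} solves \eqref{lin} with $z=u+\frac12(e^1+e^2)$. Suppose that $|e^1|,|e^2|\le\delta$ at the beginning of a period. The energy estimate then bounds both by $C\delta$ in $L^4_tL^4_x$ over that period. By (F1), (F2), and translation invariance, the corresponding period map is as close to $\cM_{\mu_0}$ as we wish, provided that $\delta$ is small and $\mu\in J$ is near $\mu_0$. Covering $J$ by finitely many such neighborhoods fixes $\delta$.

Now let $\mu\in J$, and suppose that $|e(t)|\le\delta$ for all $t\ge t_0$ whenever $e(0)\in\cO$. Fix one such solution $e$. By (F1), the derivative of $e(0)\mapsto e(t_0)$ is the propagator of \eqref{lin} with $z=u+e$. This field lies in $L^2_tL^\infty_x$, so by (F3) the derivative sends some direction in $V_{K,\mu}$ into $\Gamma$. Hence two solutions starting in $\cO$ have their difference in $\Gamma$ at time $t_0$. This difference grows geometrically from one period to the next, which is a contradiction.

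Thus for each $\mu\in J$ there are $e(0)\in\cO$ and $t\ge t_0$ with $|e(t)|>\delta$. For finite $\mu$ this strict inequality is stable under small changes of $\mu$. Compactness of $J$ provides $t_1$.
\end{proof}

For any $\delta>0$ and any integer $n\geq0$, the set
\begin{equation}\label{En}
E_n=\{e(0)\in V_{K,\mu}:\ |e(t)|>\delta\text{ for some }t\ge n\}
\end{equation}
is open. To prove that a filter fails, it therefore suffices to find $\delta>0$ for which every $E_n$ is dense.

\subsection{Four Determining Modes}

Let $(\psi_j)_{j\ge1}$ be a sequence in which each element of the real trigonometric basis of $H$ occurs infinitely often. Put $a_j=1/(2j+1)$ and $I_j=[a_j,1/(2j)]$. Choose $\Phi_j\in C^\infty(\RR)$ supported in $I_j$, positive and increasing immediately to the right of $a_j$, and so small that $\|\Phi_j\psi_j\|_{C^j_{t,x}}\le2^{-j}$. Let $p$ be the $1$-periodic extension of $\sum_j\Phi_j(t)\psi_j$ from $[0,1]$. It is smooth. For a smooth steady field $z_0\in H$ and $\alpha\ge0$, set
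\[
z_\alpha=z_0+\alpha p,\qquad f_\alpha=\partial_tz_\alpha+Az_\alpha+B(z_\alpha,z_\alpha).
\]

\begin{Lem}\label{lem:probe}
Let $\alpha>0$. If $u_1,u_2$ solve \eqref{nse} on $[0,1]$ with force $f_\alpha$, and $P_1u_1=P_1u_2$ on $[0,1]$, then $u_1=u_2$. Moreover, $N=1$ is determining for $f_\alpha$.
\end{Lem}

\begin{proof}
Let $w=u_1-u_2$ and $y=\frac12(u_1+u_2)$. For $k\in\ZZ^2$ with $|k|=1$, define
\[
\beta_k(y,w)=(DB(y)w,\phi_k)=-\int(y\otimes w+w\otimes y):\overline{\nabla\phi_k}.
\]
This bilinear form is bounded on $H\times H$. Pairing the equation for $w$ with $\phi_k$ gives $\beta_k(y,w)=0$ on $[0,1]$.

Fix $j$. On the interval $[1/(2j+2),a_j]$ the force equals the steady force $f_0$. Let $\tilde u_i$ be the solution with force $f_0$ that agrees with $u_i$ on this interval, and define $\tilde w,\tilde y$ accordingly. Solutions with a steady force are analytic in time \cite[Chapter 12]{CF}. Hence $P_1\tilde w=0$, and so $\beta_k(\tilde y,\tilde w)=0$, also for $t>a_j$.

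On $I_j$ write $u_i=\tilde u_i+\alpha p+d_i$ and $m_i=\frac12(u_i+\tilde u_i)$. Then $d_i(a_j)=0$ and
\[
\frac{d}{dt}d_i+Ad_i+DB(m_i)d_i=\alpha DB(z_0-m_i)p+\alpha^2B(p,p).
\]
Since $m_i$ is bounded in $V$, the right-hand side is $O(\Phi_j(t))$ in $H$. For $t$ slightly larger than $a_j$, the energy estimate and the monotonicity of $\Phi_j$ give
\[
|d_i(t)|\le C\int_{a_j}^t\Phi_j\le C(t-a_j)\Phi_j(t).
\]
Consequently
\[
0=\beta_k(y,w)-\beta_k(\tilde y,\tilde w)=\alpha\Phi_j(t)\beta_k(\psi_j,\tilde w(t))+O\big((t-a_j)\Phi_j(t)\big).
\]
Dividing by $\Phi_j(t)$ and letting $t\downarrow a_j$, we find $\beta_k(\psi_j,w(a_j))=0$.

Each basis element recurs infinitely often and $a_j\to0$. Therefore $\beta_k(\phi_\eta,w(0))=0$ for all $\eta\in\ZZ^2\setminus\{0\}$. Given $m\in\ZZ^2\setminus\{0\}$, choose a unit vector $k\in\ZZ^2$ not parallel to $m$, and take $\eta=k-m$. By \eqref{triad},
\[
(k^\perp\cdot m)(2k\cdot m-1)\,\hat w(0,m)=0.
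\]
The first two factors are nonzero. Thus $w(0)=0$, and $w=0$ by uniqueness.

Finally, let $u_1,u_2$ satisfy the hypotheses of Definition \ref{def:dm} with $N=1$ and $f=f_\alpha$. Suppose that $|u_1(t_n)-u_2(t_n)|\ge\delta>0$ for some $t_n\to\infty$. The translates $u_i(\lfloor t_n\rfloor+\cdot)$ are bounded in $L^\infty(0,1;V)\cap L^2(0,1;D(A))$, and their time derivatives are bounded in $L^2(0,1;H)$. A subsequence converges in $C([0,1];H)$ to two distinct strong solutions with force $f_\alpha$ and the same projection $P_1$. This contradicts the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $L=(G/(2\cost Z))^{1/2}$, and choose $G_0$ so that $L\ge L_0$. Put $z_0(x)=LZ(Lx)$, viewed as a field on $\Omega$. Then $|f_0|\le G/2$. Let $c=\kappa_0(2\cost Z)^{-1/2}$, so that $c\sqrt G=\kappa_0L$.

By Proposition \ref{prop:steady}(b) and \eqref{scale}, the propagator $U(1,0)$ for $z=z_0$ has spectral radius greater than $1$ whenever $K\le c\sqrt G$ and $\mu\in[0,\infty]$. Only finitely many projections $P_K$ occur in this range. For each of them, the propagator $U(1,0)$ for $z=z_\alpha$ is compact and norm-continuous in $(\alpha,\mu)\in[0,1]\times[0,\infty]$. The spectral radius is continuous on the compact operators. We may therefore fix $\alpha>0$ so small that all these spectral radii still exceed $1$ and $\gr(f_\alpha)\le G$.

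Take $f=f_\alpha$ and $u=z_\alpha$. Lemma \ref{lem:probe} gives (i). Lemma \ref{lem:escape}, with $J=\{\mu\}$, $T=1$, $a=0$, and $t_0=n$, shows that the sets \eqref{En} are dense for some $\delta$ independent of $n$. This gives (ii).
\end{proof}

\subsection{Loss of Synchronization by Assimilation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:travel} and compactness, $[\varepsilon\kappa_0^2,\infty]$ is covered by finitely many compact intervals $J_i\subset(0,\infty]$, each with a protocol for which the conclusion of that proposition holds when $L\ge L_{1,i}$. Set
\[
c=\kappa_0C_*^{-1/2},\qquad K_0=1+\kappa_0\max_iL_{1,i}.
\]
If $c\sqrt G<K_0$, take $f=u=0$. Otherwise, since $P_K$ depends only on $\lfloor K^2\rfloor$, it suffices to treat the finitely many $K\in[K_0-1,c\sqrt G]$ with $K^2\in\ZZ$.

For such a $K$, rescale the flow of the $i$th protocol from $\TT_L$ to $\Omega$, with $L=K/\kappa_0$. Call the result $z_{K,i}$. Its force has norm at most $C_*L^2\le G$. Its free monodromy has spectral radius less than $1$, and its $(K,\mu)$-monodromy has spectral radius greater than $1$ for $\mu\in L^2J_i$. The sets $L^2J_i$ cover $[\varepsilon K^2,\infty]$. As there are finitely many pairs $(K,i)$, there are $C_0\ge1$ and $\gamma\in(0,\frac12]$ such that the free propagator of each $z_{K,i}$ satisfies
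\begin{equation}\label{unif}
\|U(t,s)\|\le C_0e^{-\gamma(t-s)},\qquad t\ge s.
\end{equation}

\subsubsection*{Step 1: Construction of $u$}
Write each $L^2J_i$ as a countable union of admissible sets $J$. Consider the quadruples $(K,i,J,\cO)$, where $\cO$ runs through a countable base of the corresponding space $V_{K,\mu}$. List them in a sequence in which each occurs infinitely often.

Start with $u=0$ on $[0,1]$. Suppose that $u$ has been defined on $[0,t_0]$ and vanishes near $t_0$, and let $(K,i,J,\cO)$ be the $j$th entry of the list. Provisionally continue $u$ by $z_{K,i}(t-t_0)$ for all $t\geq t_0$. Lemma \ref{lem:escape} gives a number $\delta$, depending only on $(K,i,J)$, and a time $t_1$. Keep this continuation for a whole number of periods, ending after $t_1$. Then set $u=0$ for a \emph{rest} of length $j+2\log C_0$.

This procedure defines a smooth field $u$ on $[0,\infty)$. It solves \eqref{nse} with the smooth force $f=\partial_tu+Au+B(u,u)$, and $\gr(f)\le G$.

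\subsubsection*{Step 2: Failure of the filters}
Fix $K$ and $\mu\geq\varepsilon K^2$, and choose $(i,J)$ with $\mu\in J$. The error on $[0,t_1]$ depends only on $u|_{[0,t_1]}$. Hence, for each basic open set $\cO$, there are arbitrarily late times at which some solution of \eqref{err} starting in $\cO$ has norm greater than $\delta$. All the sets \eqref{En} are therefore dense, which proves (ii).

\subsubsection*{Step 3: Convergence without data}
A complete rest of length $\varrho$ contracts the free equation by $e^{-\varrho}\le C_0^{-1}e^{-\gamma\varrho}$. An interval containing exactly $n$ complete rests meets at most $n+1$ active blocks. It follows that \eqref{unif} holds for the free propagator along all of $u$.

Let $v$ solve \eqref{nse} with a bounded force $f+h$, where $|h|\to0$. Then $e=v-u$ satisfies
\[
\frac{de}{dt}+Ae+DB(u)e=h+\cN(e\otimes e).
\]
Choose $T_*$ with $C_0e^{-\gamma T_*}\le\frac14$, and put $m(t)=\sup_{s\ge t}|h(s)|$. On $[t,t+T_*]$, the energy estimate bounds $e$ in $L^\infty_tH\cap L^4_tL^4_x$ by $C(|e(t)|+m(t))$. By (F1),
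\[
|e(t+T_*)|\le\tfrac14|e(t)|+Cm(t)+C\big(|e(t)|+m(t)\big)^2,
\]
with $C$ independent of $t$. Iterating, we see that $|e|\to0$ as soon as $|e(t)|$ and $m(t)$ are both sufficiently small at a single time $t$.

Such a time exists. Indeed, $v$ is bounded in $H$, and $u=f=0$ during a rest. At the end of a rest $[t,t+\varrho]$ we thus have
\[
|e(t+\varrho)|\le e^{-\varrho}\sup_s|v(s)|+m(t),
\]
and the right-hand side tends to zero along the sequence of rests. This proves (i).
\end{proof}

\section{Linear Estimates}\label{sec:lin}

It remains to prove Propositions \ref{prop:steady} and \ref{prop:travel}.

\subsection{Reduction to the Support of the Flow}

The operator $S(t)\cN$ on $\TT_L$ is convolution with
\[
\kk(t,x)=\int\mathsf m(\xi)e^{-t\Lambda(\xi)+i\xi\cdot x}\,d\mathfrak m_L(\xi),\qquad \mathsf m(\xi)\Sigma=-i\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\Sigma\xi.
\]
Here $\mathfrak m_\infty$ is $(2\pi)^{-2}$ times Lebesgue measure, and $\mathfrak m_L$ is $(2\pi L)^{-2}$ times counting measure on $L^{-1}\ZZ^2\setminus\{0\}$. We set $\kk=0$ for $t\le0$. Since $|\mathsf m(\xi)|\le|\xi|$, we have, for all parameters,
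\begin{equation}\label{k1}
|\kk(t,x)|\le Ct^{-3/2}.
\end{equation}
In the free case on $\RR^2$, $\kk$ is a first derivative of the Oseen kernel, so $|\kk|\le C(|x|+\sqrt t)^{-3}$. Poisson summation then gives
\begin{equation}\label{k2}
|\kk(t,x)|\le C\dist(x,2\pi L\ZZ^2)^{-3}\qquad\text{if }\mu=0.
\end{equation}

We consider two kinds of parameter sequences. In both, $L_n\to\infty$, and $L_n=\infty$ is permitted.
\begin{enumerate}
\item[(I)] $\kappa_n=\kappa$ is fixed and $\mu_n\to\mu$ in $[0,\infty]$. The limit parameters are $(\infty,\kappa,\mu)$.
\item[(II)] $\kappa_n\to0$ and $\mu_n$ is arbitrary. The limit is the free problem on $\RR^2$.
\end{enumerate}
In both cases the kernels converge pointwise. In case (I) this is the convergence of Riemann sums. In case (II) one also uses $\int_{|\xi|\le\kappa}|\xi|\,d\mathfrak m_L\le C\kappa^3$.

Let $(Y,T,a)$ be a protocol supported in a ball $\fB$. For $n\ge0$, define an operator on $L^2((0,T)\times\fB)$ by
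\[
(\cT_ny)(t,x)=\int_0^T\!\!\int_\fB\kk(nT+t-s,\,x-x'+na)\,(Y\otimes y+y\otimes Y)(s,x')\,dx'ds,
\]
and set $\cT(\zeta)=\sum_{n\ge0}\zeta^{-n}\cT_n$. Part (b) below is a form of the Birman--Schwinger principle.

\begin{Lem}\label{lem:local}
\leavevmode
\begin{enumerate}
\item[(a)] The operators $\cT_n$ are compact and bounded uniformly in $n,L,\kappa,\mu$. Each of them converges in norm along sequences of type (I) or (II). The operator $I-\cT_0$ is invertible.
\item[(b)] Let $|\zeta|>1$, or let $|\zeta|\ge1$ and $L<\infty$. Then $\zeta$ is an eigenvalue of $\cM$ if and only if $I-\cT(\zeta)$ is singular.
\item[(c)] Along a sequence of type (I) or (II), each eigenvalue $\zeta$ of the limit monodromy with $|\zeta|>1$ is a limit of eigenvalues of $\cM(L_n,\kappa_n,\mu_n)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The bound $\|S(t)\cN\|\le t^{-1/2}$ and Young's inequality give uniform boundedness. They also show that the part of $\cT_n$ with $nT+t-s<\delta$ has norm $O(\sqrt\delta)$. By \eqref{k1}, the remaining part has a bounded kernel, and this kernel converges pointwise and boundedly. That part is therefore Hilbert--Schmidt and converges in norm. Finally, $\cT_0$ is a weakly singular Volterra operator, so its spectral radius is zero.

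(b) The operator $\tau_{-a}S(T)$ has norm at most $1$, and less than $1$ if $L<\infty$. Let $w$ solve \eqref{duh} on $[0,T]$, and put $y=w|_\fB$ and $\Sigma=Y\otimes y+y\otimes Y$. The condition $\tau_{-a}w(T)=\zeta w(0)$ is equivalent to
\begin{equation}\label{w0}
w(0)=\sum_{n\ge1}\zeta^{-n}\tau_{-na}\int_0^TS(nT-s)\cN\Sigma(s)\,ds.
\end{equation}
Substituting this into \eqref{duh} and restricting to $\fB$ gives $y=\cT(\zeta)y$. Moreover, $y=0$ forces $w(0)=0$.

Conversely, let $y=\cT(\zeta)y$ with $y\ne0$, and define $\Sigma$ as above. By (F1), formula \eqref{w0} defines an element $w(0)\in X$. The function $w(t)=S(t)w(0)+\int_0^tS(t-s)\cN\Sigma\,ds$ then satisfies $w|_\fB=y$. So $w$ solves \eqref{duh}, and $w(0)$ is an eigenvector.

(c) By (a), $\cT(\zeta)$ converges locally uniformly in $|\zeta|>1$, and $I-\cT(\zeta)$ is invertible for large $|\zeta|$. Now apply Lemma \ref{lem:persist} and (b).
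\end{proof}

\subsection{A Steady Localized Instability}

\subsubsection{Preliminaries}
Let $z=Z\in C_c^\infty(\RR^2)$ be steady and divergence-free, and let $L=\infty$. Then $U(t,0)=e^{t\cL}$ is an analytic semigroup on $X$. For $s>0$, the restriction of $e^{s\cL}$ to the support of $Z$ is a compact operator, by Rellich's theorem. Hence $e^{t\cL}-S(t)$ is compact, by \eqref{duh}. Since $\|S(t)\|\le1$, the essential growth bound of $e^{t\cL}$ is at most $0$.

By \cite[Section V.3]{EN}, for every $\gamma>0$ the spectrum of $\cL$ in $\{\re\lambda\ge\gamma\}$ therefore consists of finitely many eigenvalues of finite algebraic multiplicity. If $\Pi$ is the associated spectral projection, then
\begin{equation}\label{split}
\|e^{t\cL}(I-\Pi)\|\le Ce^{\gamma t}.
\end{equation}

We use the following result of Vishik \cite{Vi}, as truncated in \cite[Theorem 2.1 and Proposition 2.2]{ABC}. Let $L^2_m$ denote the space of $m$-fold rotationally symmetric functions in $L^2(\RR^2)$, and let $\mathrm{BS}$ denote the Biot--Savart operator.

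\smallskip
\emph{There exist $m\ge2$ and a smooth, compactly supported radial vortex $\bar u$, with vorticity $\bar\omega$, such that $-\bar u\cdot\nabla+\mathcal C$ has an eigenvalue with positive real part on $L^2_m$. Here $\mathcal C\omega=-\mathrm{BS}[\omega]\cdot\nabla\bar\omega$ is a compact operator on $L^2_m$.}

\subsubsection{Persistence of the instability}

\begin{proof}[Proof of Proposition \ref{prop:steady}]
We first add viscosity by the usual perturbation argument. For $\vartheta\ge0$ and $\re\lambda>0$, the operator $R_\vartheta(\lambda)=(\lambda+\bar u\cdot\nabla-\vartheta\Delta)^{-1}$ has norm at most $1/\re\lambda$ on $L^2_m$. Smooth compactly supported functions form a core for $\bar u\cdot\nabla$, so $R_\vartheta\to R_0$ strongly as $\vartheta\to0$. Hence $R_\vartheta\mathcal C\to R_0\mathcal C$ in norm, locally uniformly in $\lambda$. By Lemma \ref{lem:persist}, for some $\vartheta>0$ there are $\lambda$ with $\re\lambda>0$ and $0\ne\omega\in H^2\cap L^2_m$ such that
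\[
\lambda\omega-\vartheta\Delta\omega+\bar u\cdot\nabla\omega+\mathrm{BS}[\omega]\cdot\nabla\bar\omega=0.
\]
Outside a compact set this reads $(\lambda-\vartheta\Delta)\omega=0$, so $\omega$ decays exponentially. Integrating the equation gives $\int\omega=0$. Thus $\mathrm{BS}[\omega]\in L^2$, and it is an eigenfunction of $-A-DB(Z)$ for $Z=\bar u/\vartheta$, with eigenvalue $\lambda/\vartheta$.

Let $\sigma>0$ be the largest real part of an eigenvalue of this free operator on $\RR^2$. Then (a) follows from \eqref{split} with $\gamma=21\sigma/20$, for which $\Pi=0$.

If (b) failed for every choice of $\kappa_0$ and $L_0$, there would be a sequence of type (II) along which $U(1,0)$ has no eigenvalue of modulus greater than $e^{9\sigma/10}$. The limit operator has an eigenvalue of modulus $e^\sigma$. This contradicts Lemma \ref{lem:local}(c) for the protocol $(Z,1,0)$.
\end{proof}

\subsection{A Traveling Instability Created by the Filter}

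\subsubsection{Preliminaries}
Fix $\mu_0\in(0,\infty]$. Unless stated otherwise, operators in this subsection refer to the parameters $(L,\kappa,\mu)=(\infty,\kappa_0,\mu_0)$, and $\cL$ is the generator for $z=Z$.

By Proposition \ref{prop:steady}(b), $\cL$ has an eigenvalue $\lambda$ with $\re\lambda>9\sigma/10$. Let $\Pi_\lambda$ be its spectral projection, and let $j_*\ge0$ be the largest integer with $(\cL-\lambda)^{j_*}\Pi_\lambda\ne0$.

Fix a smooth function $\chi$ on $[0,1]$, independent of $\mu_0$, that equals $0$ near $0$ and $1$ near $1$. Let $U_\uparrow$ and $U_\downarrow$ be the propagators over $[0,1]$ for the ramps $z=\chi(t)Z$ and $z=\chi(1-t)Z$. By (F3), the finite-rank operator
\[
E=U_\downarrow(\cL-\lambda)^{j_*}\Pi_\lambda U_\uparrow
\]
is nonzero.

A \emph{scatterer} is a field $\alpha\beta(t)W(x)$ of cost at most $1$, where $\alpha\ge0$, $\beta\in C_c^\infty(0,1)$, and $W\in C_c^\infty(\RR^2)$ is real and divergence-free. The next lemma is the only place where the jump of $\Lambda$ is used.

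\begin{Lem}\label{lem:gibbs}
There are two scatterers whose propagators $U_1,U_2$ over $[0,1]$ have the following property: the bounded function
\[
\Theta(a)=\tr(\tau_{-a}U_1EU_2),\qquad a\in\RR^2,
\]
is not integrable.
\end{Lem}

\begin{proof}
For a finite-rank operator $F=\sum_i(\cdot,h_i)g_i$, define its \emph{symbol} by $s_F=4\pi^2\sum_i\hat g_i\overline{\hat h_i}\in L^1$. Then
\[
\tr(\tau_{-a}F)=\int s_F(\xi)e^{ia\cdot\xi}\,d\xi.
\]
If this function of $a$ is integrable, then $s_F$ agrees almost everywhere with a continuous function. We will produce a symbol with a jump at a point $\xi_0$ with $|\xi_0|=\kappa_0$. Fix any such $\xi_0$.

\emph{Choice of the profiles.} For divergence-free $W_1,W_2\in C_c^\infty$, write $V_i=-DB(W_i)$. The field $V_2\phi_\xi\in L^2$ and the functional
\[
w\longmapsto(V_1w,\phi_\xi):=\int(W_1\otimes w+w\otimes W_1):\overline{\nabla\phi_\xi}
\]
on $L^2$ both depend continuously on $\xi\ne0$. We claim that real $W_1,W_2$ can be chosen so that
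\begin{equation}\label{nondeg}
b_*:=(V_1EV_2\phi_{\xi_0},\phi_{\xi_0})\ne0.
\end{equation}

Take $h\ne0$ in the range of $E^*$. Suppose that $(V_2\phi_{\xi_0},h)=0$ for all real $W_2$. By linearity and density, the same holds for all complex divergence-free $W_2\in H^1$. By \eqref{triad}, it follows that
\[
(\eta^\perp\cdot\xi_0)(|\xi_0|^2-|\eta|^2)\,\hat h(\eta+\xi_0)=0\qquad\text{for almost every }\eta.
\]
Then $h=0$, a contradiction. So we may fix $W_2$ with $w:=EV_2\phi_{\xi_0}\ne0$. In the same way, if $(V_1w,\phi_{\xi_0})=0$ for all $W_1$, then
\[
(\eta^\perp\cdot\xi_0)(|\xi_0-\eta|^2-|\eta|^2)\,\hat w(\xi_0-\eta)=0\qquad\text{for almost every }\eta,
\]
which forces $w=0$. This proves \eqref{nondeg}.

\emph{The jump.} Let $\beta_1,\beta_2\in C_c^\infty(0,1)$ be nonnegative and nonzero, and let $U_i^\alpha(t,s)$ be the propagator for $z=\alpha\beta_i(t)W_i$. The two forms of Duhamel's formula give
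\begin{align*}
U_1^\alpha(1,0)-S(1)&=\alpha\int_0^1\beta_1(s)S(1-s)V_1U_1^\alpha(s,0)\,ds,\\
U_2^\alpha(1,0)-S(1)&=\alpha\int_0^1\beta_2(s')U_2^\alpha(1,s')V_2S(s')\,ds'.
\end{align*}
Hence the symbol of $F_\alpha=(U_1^\alpha(1,0)-S(1))\,E\,(U_2^\alpha(1,0)-S(1))$ equals
\[
\frac{\alpha^2}{4\pi^2}\iint\beta_1(s)\beta_2(s')\,e^{-(1-s+s')\Lambda(\xi)}\,b_\alpha(s,s',\xi)\,ds\,ds',
\]
where
\[
b_\alpha(s,s',\xi)=\big(V_1U_1^\alpha(s,0)\,E\,U_2^\alpha(1,s')V_2\phi_\xi,\ \phi_\xi\big).
\]
The function $b$ is continuous in $(\alpha,s,s',\xi)$ for $\xi\ne0$, and $b_\alpha(s,s',\xi_0)\to b_*$ as $(\alpha,s,s')\to(0,0,1)$.

The symbol thus has a limit at $\xi_0$ from each side of the circle $|\xi|=\kappa_0$. The difference of the two limits is
\[
\frac{\alpha^2}{4\pi^2}\iint\beta_1(s)\beta_2(s')\Big(e^{-(1-s+s')\kappa_0^2}-e^{-(1-s+s')(\kappa_0^2+\mu_0)}\Big)b_\alpha(s,s',\xi_0)\,ds\,ds'.
\]
The bracket is positive, because $\mu_0>0$. Support $\beta_1$ near $0$ and $\beta_2$ near $1$. Then take $\alpha>0$ so small that both costs are at most $1$ and $|b_\alpha(s,s',\xi_0)-b_*|\le|b_*|/2$ on the supports. With these choices the jump is nonzero, so $\tr(\tau_{-a}F_\alpha)$ is not integrable.

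Finally, $F_\alpha$ is a signed sum of the four operators $U_1^{\alpha_1}(1,0)EU_2^{\alpha_2}(1,0)$ with $\alpha_1,\alpha_2\in\{0,\alpha\}$. One of these four has the required property.
\end{proof}

\subsubsection{Construction of the protocol}

\begin{proof}[Proof of Proposition \ref{prop:travel}]
For $\ell\ge1$, let $Y_\ell$ be the field on $[0,T]$, $T=\ell+4$, which runs successively through five phases: the second scatterer, the ramp $\chi(t)Z$, the steady field $Z$ for a time $\ell$, the ramp $\chi(1-t)Z$, and the first scatterer. It is smooth and vanishes near $t=0$ and $t=T$. Its cost is bounded by a constant $C_*$ that depends only on $Z$ and $\chi$. It is supported in a ball $\fB$ of radius $R$ independent of $\ell$. The protocol $(Y_\ell,T,a)$ has monodromy
\[
\cM=\tau_{-a}U_1U_\downarrow e^{\ell\cL}U_\uparrow U_2.
\]

The function $|a|^{-9/4}$ is integrable at infinity. By Lemma \ref{lem:gibbs}, there are therefore shifts $a$, with $d=|a|$ arbitrarily large, such that
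\begin{equation}\label{slow}
|\Theta(a)|\ge d^{-9/4}.
\end{equation}
For such a shift, define $\ell_0$ by
\begin{equation}\label{ell}
e^{\sigma\ell_0}=d^{14/5}.
\end{equation}
We will choose $\ell\in[\ell_0,\ell_0+1]$. The constants $c,C$ below may depend on $\mu_0$ and on the scatterers, but not on $a$, $\ell$, or $L$.

\subsubsection*{Step 1: The filter is unstable on $\RR^2$}
Let $\Pi$ be the spectral projection of $\cL$ for $\{\re\lambda'\ge\sigma/20\}$. Write $\cM=F(\ell)+\cR(\ell)$, where
\[
F(\ell)=\tau_{-a}U_1U_\downarrow e^{\ell\cL}\Pi U_\uparrow U_2.
\]
The rank of $F(\ell)$ is at most that of $\Pi$. By \eqref{split} and \eqref{ell}, for $\ell\in[\ell_0,\ell_0+1]$,
\[
\|F(\ell)\|\le Cd^{C},\qquad \|\cR(\ell)\|\le Cd^{0.14}.
\]

The function $s\mapsto\tr F(\ell_0+s)$ is a linear combination of finitely many functions $s^je^{\lambda's}$. This finite family is linearly independent on $[0,1]$ and does not depend on $a$ or $\ell_0$. Hence each coefficient is bounded by a fixed multiple of the supremum over $[0,1]$. By the maximality of $j_*$, the coefficient of $s^{j_*}e^{\lambda s}$ is $e^{\lambda\ell_0}\Theta(a)/j_*!$. Using \eqref{slow} and \eqref{ell}, we may thus choose $\ell\in[\ell_0,\ell_0+1]$ with
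\[
|\tr F(\ell)|\ge c\,e^{9\sigma\ell_0/10}d^{-9/4}=c\,d^{0.27}.
\]
If $\cM$ had no eigenvalue of modulus greater than $2$, Lemma \ref{lem:trace} would give $|\tr F(\ell)|\le Cd^{0.14}\log d$. So for large $d$, the operator $\cM(\infty,\kappa_0,\mu_0)$ has an eigenvalue of modulus greater than $2$.

\subsubsection*{Step 2: The free equation is stable on large tori}
In this step $\mu=0$ and the protocol is the one just chosen. By Proposition \ref{prop:steady}(a), and because $Y_\ell=Z$ outside four unit intervals, the free propagator on $\RR^2$ satisfies
\[
\|U(t,s)\|\le Ce^{21\sigma(t-s)/20},\qquad 0\le s\le t\le T.
\]
If $y=g+\cT_0y$, then $y=g+w|_\fB$, where $w$ solves \eqref{lin} with zero initial datum and source $\cN(Y_\ell\otimes g+g\otimes Y_\ell)$. Split the source into unit time intervals, apply (F1) on each, and propagate with the preceding bound. Summing the resulting geometric series gives $|w(t)|\le Ce^{21\sigma t/20}\|g\|_{L^2}$. Therefore, on $\RR^2$,
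\begin{equation}\label{gain}
\|(I-\cT_0)^{-1}\|\le Ce^{21\sigma T/20}\le Cd^{2.94}.
\end{equation}
For a fixed protocol, Lemma \ref{lem:local}(a) shows that \eqref{gain} holds on $\TT_L$, with twice the constant, for all sufficiently large $L$.

Next let $d\ge4R$ and $2d\le L<\infty$. The norm of $\cT_n$ is at most $CT$ times the supremum of its kernel. If $1\le n\le L/d$ and $x,x'\in\fB$, then
\[
\dist(x-x'+na,2\pi L\ZZ^2)\ge nd/2,
\]
and we use \eqref{k2}. If $n>L/d$, then $nT+t-s\ge n/2$, and we use \eqref{k1}. This yields
\begin{equation}\label{link}
\sum_{n\ge1}\|\cT_n\|\le CT\Big(\sum_{n\ge1}(nd)^{-3}+\sum_{n>L/d}n^{-3/2}\Big)\le C\log d\,\Big(d^{-3}+(d/L)^{1/2}\Big).
\end{equation}

Now fix $a$ satisfying \eqref{slow}, with $d$ so large that Step 1 applies and $d^{-0.06}\log d$ is sufficiently small. By \eqref{gain} and \eqref{link}, for all sufficiently large finite $L$,
\[
\|(I-\cT_0)^{-1}\|\sum_{n\ge1}\|\cT_n\|\le\tfrac12.
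\]
Hence $I-\cT(\zeta)$ is invertible for every $|\zeta|\ge1$. By Lemma \ref{lem:local}(b), the compact operator $\cM(L,\kappa_0,0)$ has no eigenvalue with $|\zeta|\ge1$. Its spectral radius is therefore less than $1$.

\subsubsection*{Step 3: The filter is unstable on large tori}
The protocol is now fixed. By Step 1 and Lemma \ref{lem:local}(c), along every sequence with $L_n\to\infty$ and $\mu_n\to\mu_0$, the operators $\cM(L_n,\kappa_0,\mu_n)$ eventually have an eigenvalue of modulus greater than $1$. Consequently there are a neighborhood $J$ of $\mu_0$ and $L_1<\infty$ such that $\spr\cM(L,\kappa_0,\mu)>1$ for all $\mu\in J$ and $L\ge L_1$. Increasing $L_1$ so that Step 2 also applies completes the proof.
\end{proof}

\end{document}
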